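# Bose-Einstein condensation and incommensurability in crystals

Claude

*Autonomous unpublished manuscript*

**Abstract**

Whether Bose-Einstein condensation can occur in a perfect crystal is investigated for the exact many-body Hamiltonian with a pair potential of Lennard-Jones type, at zero and nonzero temperature. We show that a condensate allows the lattice constant to be changed at fixed density at only a quadratic cost in free energy. From this we prove two forms of the assertion of Prokof'ev and Svistunov that commensurate condensate crystals have zero measure. If an arbitrarily weak random tail of order $r^{-4}$ is added to the potential, then with probability one no condensed equilibrium state is a cubic crystal with a rational number of atoms per cell. The same holds for any lattice and for a tail of any order $r^{-p}$, $p>3$, including the van der Waals order, provided the diffuse scattering near finitely many Bragg lines has a suitable asymptotic expansion.

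## 1. Introduction

In Ref. [1] Golovko constructed a thermodynamics of Bose-Einstein condensation (BEC) in perfect crystals, that is, in crystals without vacancies or interstitials. The construction rests on a hierarchy of equations for reduced density matrices, closed by an assumption on the pair correlation function, and it keeps the number $\nu$ of atoms per unit cell fixed. It leaves open whether an exact equilibrium state can be both condensed and perfect. Our aim is to treat this question for the Hamiltonian itself, with no closure or trial-function approximation. We call a crystal *commensurate* if $\nu$ is rational. Every perfect crystal is commensurate.

The question goes back to Penrose and Onsager [2]. Andreev and Lifshitz [3] and Chester [4] connected BEC in a solid with point defects, whereas Zhai and Wu [5] proposed a condensed trial function with one atom per site. The closest earlier work is that of Prokof'ev and Svistunov [6]. They argued that a superfluid crystal must contain gapless defects, and that commensurate examples have "zero measure" because no symmetry equates the numbers of vacancies and interstitials. The physical picture behind the present paper is theirs. Their last step is an appeal to genericity, with no measure specified, and we know of no proof of it.

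On the rigorous side, Tasaki and Watanabe [7], following Wagner [8], showed that a condensed ground state has no charge gap. Their continuum result requires an integrable potential and concerns the total density. It does not decide commensurability, since even an ordinary crystal changes its density by changing its lattice constant. Generic nonperiodicity is known for classical lattice gases in large spaces of slowly decaying interactions [9], for reasons unrelated to BEC.

Section 2 defines equilibrium states and their diffraction patterns. In Sec. 3 the condensate is used to add atoms to a crystal, or remove them, without moving its Bragg lines. In Sec. 4 we combine this with a dilation and show that the lines yield to an arbitrarily weak force (Theorem 1). Section 5 contains the main results, for cubic lattices (Theorem 2) and for arbitrary lattices (Theorem 3). Turning long-range order into a variational state follows an idea of Horsch and von der Linden [10]. Averaging a concave free energy over random couplings is in the spirit of Aizenman and Wehr [11].

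## 2. Quantum crystal in equilibrium

We consider spinless bosons in a cube of volume $V$ with Dirichlet boundary conditions, and put $\hbar^2/2m=1$. The temperature $\theta\ge0$ and the average density $\rho_0>0$ are fixed. The letters $c$ and $C$ denote positive constants independent of $V$. The pair potential $K(r)$ is twice continuously differentiable for $r>0$, and for some $r_0>0$ and $\alpha,p_0>3$

$$
\begin{aligned}
&K\ge cr^{-\alpha},\qquad |rK'|+|r^2K''|\le CK &&(r\le r_0),\\
&|K|+|rK'|+|r^2K''|\le Cr^{-p_0} &&(r\ge r_0).
\end{aligned}\tag{1}
$$

The Lennard-Jones potential is an example.

A *tail* is a real continuous function $W(r)=O(r^{-p})$, $p>3$, whose three-dimensional Fourier transform $\varphi(k)$ has a Lipschitz derivative on $[0,\infty)$ and obeys

$$|\varphi|+|k\varphi'|+|k^2\varphi''|\le C\omega(k),\qquad \omega(k)=(1+k^2)^{-4}.\tag{2}$$

We use the norms

$$|\varphi|_\omega=\sup_k\frac{|\varphi(k)|}{\omega(k)},\qquad \|W\|=\sum_{n\ge0}(1+n)^2\sup_{n\le r\le n+1}|W(r)|.$$

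The Hamiltonian is

$$H=T+\sum_{i<j}K(r_{ij})+\frac12\sum_{i,j}W(r_{ij}),\tag{3}$$

where $T$ is the kinetic energy. The terms $i=j$ only shift the energy per particle by a constant.

Let $\Gamma$ be a sequence of density matrices on the Fock spaces of such cubes, with $V\to\infty$ and $\langle N\rangle/V\to\rho_0$. The free energy density is

$$f(W)=\inf_\Gamma\ \liminf_{V\to\infty}\frac{\langle H\rangle-\theta S(\Gamma)}{V},\tag{4}$$

where $S$ is the entropy; that term is omitted at $\theta=0$. An *equilibrium sequence* is one for which the quotient converges to $f(W)$. Canonical Gibbs states, and ground states at $\theta=0$, are examples, by the existence of the thermodynamic limit and the equivalence of ensembles for stable tempered potentials [12]. The sequence is *condensed* if its one-particle density matrix has an eigenvalue of at least $cV$ [2].

In Appendix A we check that $f$ is finite and that every equilibrium sequence satisfies

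$$\langle T\rangle+\Big\langle\sum_{i<j,\ r_{ij}\le r_0}K(r_{ij})\Big\rangle+\sum_q\langle N_q^2\rangle\le CV\tag{5}$$

for large $V$. Here $N_q$ is the number of atoms in the unit cube $q$, and $C$ is uniform for bounded $\|W\|$.

With $\hat\rho_{\mathbf k}=\sum_ie^{-i\mathbf k\mathbf r_i}$, define a positive measure on $[0,\infty)$ by

$$\sigma_V[g]=\frac1{2V}\int\frac{d\mathbf k}{(2\pi)^3}\,g(|\mathbf k|)\,\langle|\hat\rho_{\mathbf k}|^2\rangle.\tag{6}$$

Then $V\sigma_V[\varphi]$ is the expectation of the last term in Eq. (3). Since $(1+k^2)^{-2}$ is the transform of $e^{-r}/8\pi$, Eq. (5) gives $\sigma_V[(1+k^2)^{-2}]\le C$. We may therefore pass to a subsequence along which $\sigma_V[g]\to\sigma[g]$ for all continuous $g=O(\omega)$.

The measure $\sigma$ is the powder diffraction pattern. A *Bragg line* is an atom of $\sigma$ at some $k>0$. The Bragg lines of a crystal lie at lengths of its reciprocal-lattice vectors.

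Using an equilibrium sequence for $W$ as a trial sequence for $W+W_1$ gives

$$f(W+W_1)\le f(W)+\sigma[\varphi_1].\tag{7}$$

Hence $f$ is concave, and its derivative in the direction $W_1$, if it exists, equals $\sigma[\varphi_1]$ for *every* equilibrium sequence. Interchanging the two tails shows that, for bounded $\|W\|$ and $\|W_1\|$,

$$|f(W+W_1)-f(W)|\le C|\varphi_1|_\omega .\tag{8}$$

## 3. Condensate crystal

The following lemma is the only place where BEC is used.

**Lemma.** *Let $\Gamma$ be a condensed equilibrium sequence. There are $b_0>0$ and states $\Gamma(s)$, $|s|\le1$, in the same cubes, such that for large $V$:*

(a) *$S(\Gamma(s))\ge S(\Gamma)-\ln2$.*

(b) *If $O$ is $T$, $N$, or $\sum_{i<j}\Phi(r_{ij})$ with $\|\Phi\|\le1$, then $\langle O\rangle_s$ and its first two derivatives in $s$ are bounded by $CV$. Also $\langle O\rangle_{s=0}$ differs from its value in $\Gamma$ by at most $C$.*

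(c) *If $\Phi=0$ for $r\ge b_0/8$ and $|\Phi|\le CK$ for smaller $r$, then $\langle\sum_{i<j}\Phi(r_{ij})\rangle_s$ equals its value in $\Gamma$.*

(d) *$d\langle N\rangle_s/ds\ge cV$ at $s=0$.*

(e) *The patterns $\sigma_{V,s}$ of $\Gamma(s)$ satisfy $\int\omega\,d|\sigma_{V,s}-\sigma_{V,0}|\le C|s|$.*

### 3.1. Local operators

Tile the cube by $n_c$ cubic cells of side $b\in[b_0,2b_0]$, where the small number $b_0$ is fixed in Sec. 3.2. Choose two smooth functions on the unit cube:

- $u\ge0$ is normalized in $L^2$ and supported in the central cube of side $1/4$.
- $\eta\in[0,1]$ vanishes in the central cube of side $1/2$ and equals one outside the central cube of side $3/4$.

Rescaling to cell $j$ gives a normalized orbital $u_j$ and a function $\eta_j$, which we extend by one outside the cell. Put

$$F_j=\prod_l\eta_j(\mathbf r_l),\qquad A_j^\dagger=a^\dagger(u_j)F_j .\tag{9}$$

Thus $A_j^\dagger$ creates an atom only if all other atoms are at distance at least $b/8$ from it. Consequently $A_j$ and $A_j^\dagger$ commute with the pair sums in (c).

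Since $\eta_ju_j=0$, we have $a(v)F_j=0$ for every $v$ supported in the support of $u_j$. For such $v$ it follows that $\|a^\dagger(v)F_j\|\le\|v\|_2$. In particular $\|A_j\|\le1$. Operators of different cells commute, and

$$a(\mathbf r)A_j=\eta_j(\mathbf r)A_ja(\mathbf r),\qquad a(\mathbf r)A_j^\dagger=u_j(\mathbf r)F_j+\eta_j(\mathbf r)A_j^\dagger a(\mathbf r).\tag{10}$$

Let $N_j$ and $T_j=\int_{\text{cell }j}\nabla a^\dagger\cdot\nabla a\,d\mathbf r$ be the particle number and kinetic energy of cell $j$. Taking the gradient of Eq. (10) shows that $A_j$ and $A_j^\dagger$ preserve the form domain of $T+N$ and are bounded in the norm $\langle T_j+N_j+1\rangle^{1/2}$. They change $N_j$ by one, so they are also bounded in the norms $\langle(1+N_j+N_l)^2\rangle^{1/2}$. These bounds depend only on $b_0$.

### 3.2. Long-range order of the local operators

Let $\phi$ be the normalized condensate orbital, with occupation $N_0\ge cV$. Since $N_0\|\nabla\phi\|_2^2\le\langle T\rangle$, the norm $\|\nabla\phi\|_2$ is bounded. By the Poincaré inequality, $\phi$ differs in $L^2$ from its cellwise average by at most $Cb$.

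For small $b_0$, the numbers $c_j=(u_j,\phi)$ therefore have $\ell^2$ norm at least $\frac12\int u$. Let $v$ be the normalized orbital proportional to $\sum c_ju_j$. Then

$$\langle a^\dagger(v)a(v)\rangle\ge N_0|(\phi,v)|^2\ge c_1V,$$

with $c_1$ independent of $b_0$.

Next, $a(u_j)-A_j=(1-F_j)a(u_j)$ and $(1-F_j)^2\le N_j$. Two atoms in one cell have $K\ge c(\sqrt3b)^{-\alpha}$, so Eq. (5) yields

$$\sum_j\big\langle(a(u_j)-A_j)^\dagger(a(u_j)-A_j)\big\rangle\le\sum_j\langle N_j(N_j-1)\rangle\le Cb^\alpha V,$$

again with $C$ independent of $b_0$. We fix $b_0$ so that the right side is at most $c_1V/4$ and $2\sqrt3\,b_0\le r_0$. By the triangle and Schwarz inequalities, the matrix $G_{ij}=\langle A_i^\dagger A_j\rangle$ then has operator norm at least $c_1V/4$. Since $|G_{ij}|\le1$,

$$\sum_{i,j}|G_{ij}|\ge\sum_{i,j}|G_{ij}|^2\ge\|G\|^2\ge cn_c^2 .$$

The diagonal contributes at most $n_c$. Taking for $P_i$ either the Hermitian parts of all $A_i^\dagger$, or their anti-Hermitian parts divided by the imaginary unit, we obtain $\sum_{i\ne j}|\langle P_iA_j\rangle|\ge cn_c^2$ with $\|P_i\|\le1$. As $\|\sin2\delta_0P_i-2\delta_0P_i\|\le4\delta_0^3/3$, a sufficiently small fixed $\delta_0>0$ gives

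$$\sum_{i\ne j}\big|\langle\sin(2\delta_0P_i)\,A_j\rangle\big|\ge cn_c^2 .\tag{11}$$

### 3.3. Construction of the states

We make a measurement in one randomly chosen cell, which gives information about the phase of the condensate. The outcome then controls a unitary transformation in all other cells.

Let $\zeta_{ij}$ be the phase factor of the expectation in Eq. (11), and put

$$M_{i\pm}=\frac{\cos\delta_0P_i\pm\sin\delta_0P_i}{\sqrt2},\qquad X_{ij}=\zeta_{ij}A_j^\dagger-\bar\zeta_{ij}A_j,\qquad U_i(s)=\prod_{j\ne i}e^{sX_{ij}} .\tag{12}$$

Then $M_{i+}^2+M_{i-}^2=1$ and $M_{i+}^2-M_{i-}^2=\sin2\delta_0P_i$. Define

$$\Gamma(s)=\frac1{n_c}\sum_{i}\sum_\pm U_i(\pm s)\,M_{i\pm}\Gamma M_{i\pm}\,U_i(\pm s)^\dagger .\tag{13}$$

*Proof of* (a). The channel $\Gamma\mapsto\sum_\pm M_{i\pm}\Gamma M_{i\pm}$ is unital and does not lower the entropy. Conditioning on one of two outcomes lowers the mean entropy by at most $\ln2$. Unitary transformations preserve the entropy, and mixing does not lower it.

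*Proof of* (b). Write $O$ as a sum of terms that involve one or two cells. The terms of $T$ and $N$ are bounded by $T_j+N_j+1$. Those of the pair sum are bounded by $\kappa_{jl}(1+N_j+N_l)^2$, where $\sum_l\kappa_{jl}\le C\|\Phi\|$.

Each term is affected only by the operators of its own cells. By Sec. 3.1 and their power series, $M_{i\pm}$, $e^{sX_{ij}}$ and the $s$-derivatives of the latter are bounded in the corresponding norms. Summing and using Eq. (5) gives the bounds $CV$. At $s=0$ only the terms containing cell $i$ are changed, and the average over $i$ reduces their total to $CV/n_c\le C$.

*Proof of* (c). All operators in Eq. (12) commute with the pair sum in question.

*Proof of* (d). We have $[N,X_{ij}]=\zeta_{ij}A_j^\dagger+\bar\zeta_{ij}A_j$. Hence, by Eq. (11),

$$\frac{d\langle N\rangle_s}{ds}\bigg|_{s=0}=\frac2{n_c}\sum_{i\ne j}\big|\langle\sin(2\delta_0P_i)A_j\rangle\big|\ge cV.\tag{14}$$

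*Proof of* (e). Let $g_{\mathbf y}(\mathbf r)=e^{-|\mathbf r-\mathbf y|}/8\pi$ and $n_{\mathbf y}=\sum_lg_{\mathbf y}(\mathbf r_l)$. Since $[n_{\mathbf y},A_j^\dagger]=a^\dagger(g_{\mathbf y}u_j)F_j$, each $U=U_i(\pm s)$ satisfies

$$\|U^\dagger n_{\mathbf y}U-n_{\mathbf y}\|\le2|s|\sum_j\sup_{\text{cell }j}g_{\mathbf y}.$$

The square of the right side has integral at most $Cs^2V$ over $\mathbf y$. The Fourier transform of $n_{\mathbf y}$ in $\mathbf y$ is $\omega^{1/2}\hat\rho_{\mathbf k}$. Put $D_{\mathbf k}=U^\dagger\hat\rho_{\mathbf k}U-\hat\rho_{\mathbf k}$. By Plancherel's theorem, in any state,

$$\int\omega\,\langle D_{\mathbf k}^\dagger D_{\mathbf k}\rangle\,d\mathbf k\le Cs^2V.$$

Now insert $U^\dagger\hat\rho_{\mathbf k}U=\hat\rho_{\mathbf k}+D_{\mathbf k}$ into Eq. (6). The Schwarz inequality in $\mathbf k$, $i$ and $\pm$, with the bound $\sigma_{V,0}[\omega]\le C$ from (b), gives (e). ∎

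By (b), $\sigma_{V,0}[g]$ has the same limit as $\sigma_V[g]$ when $g(|\mathbf k|)$ is smooth and compactly supported. The bound on $\sigma_{V,0}[(1+k^2)^{-2}]$ extends this to all continuous $g=O(\omega)$.

## 4. Dilation of the lattice at fixed density

By (b) and (d), there is $\tau_0\in(0,1/2)$ such that for $|\tau|\le\tau_0$ the equation $\langle N\rangle_s=e^{3\tau}\langle N\rangle_{s=0}$ has a solution

$$s=\lambda_V\tau+O(\tau^2),\qquad|\lambda_V|\le C.\tag{15}$$

All remainders in this section are uniform in $V$. We dilate $\Gamma(s)$, together with its cube, by the factor $e^\tau$. The resulting states have limiting density $\rho_0$. By (a), their free energy per unit volume is at most

$$
\begin{aligned}
\mathcal F_V(\tau)={}&\frac{e^{-3\tau}}V\Big[e^{-2\tau}\langle T\rangle_s+\Big\langle\sum_{i<j}K(e^\tau r_{ij})\Big\rangle_s-\theta\big(S(\Gamma)-\ln2\big)\Big]\\
&+e^{-6\tau}\sigma_{V,s}[\varphi(e^{-\tau}k)].
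\end{aligned}\tag{16}
$$

We expand this in $\tau$. Split $K$ by a smooth cutoff into a part supported in $r\le b_0/16$ and a bounded part. By Eq. (1), the dilated first part and its first two $\tau$-derivatives are bounded by $CK$ and vanish for $r\ge b_0/8$. They are controlled by (c) and Eq. (5). The dilated second part and its first two $\tau$-derivatives have bounded norm $\|\cdot\|$, and are controlled by (b).

For any tail $\varphi_1$, Eq. (2) gives

$$e^{-6\tau}\varphi_1(e^{-\tau}k)=\varphi_1-\tau(6\varphi_1+k\varphi_1')+O(\tau^2\omega).$$

By (b), $\sigma_{V,s}[\varphi_1]=\sigma_{V,0}[\varphi_1]+sd_V+O(s^2)$. By (e), $|d_V|\le C|\varphi_1|_\omega$, and the expectation of $6\varphi_1+k\varphi_1'$ changes by $O(s)$. Therefore

$$e^{-6\tau}\sigma_{V,s}[\varphi_1(e^{-\tau}k)]=\sigma_{V,0}[\varphi_1]+\tau\big(\lambda_Vd_V-\sigma_{V,0}[6\varphi_1+k\varphi_1']\big)+O(\tau^2).\tag{17}$$

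The constant in this last remainder may depend on $\varphi_1$.

It follows that $\mathcal F_V(\tau)=\mathcal F_V(0)+\beta_V\tau+O(\tau^2)$, with $\beta_V$ bounded and $\mathcal F_V(0)\to f(W)$. By Eq. (4), no subsequential limit of $\mathcal F_V(\tau)$ lies below $f(W)$, for either sign of $\tau$. Hence $\beta_V\to0$ and

$$\limsup_{V\to\infty}\mathcal F_V(\tau)\le f(W)+C_0\tau^2 .\tag{18}$$

Finally, we use the dilated states as trial states for $W+hW_1$. Along a subsequence, the coefficient of $\tau$ in Eq. (17) converges to a number $D$ with $|D+\sigma[k\varphi_1']|\le C|\varphi_1|_\omega$. Thus

$$f(W+hW_1)\le f(W)+h\sigma[\varphi_1]+h\tau D+C_0\tau^2+O(|h|\tau^2).$$

We choose $\tau=-hD/2C_0$. Together with Eq. (18) and property (e), which passes to the limit $V\to\infty$, this proves the following.

**Theorem 1.** *Let a condensed equilibrium sequence have the pattern $\sigma$.*

(i) *For $|\tau|\le\tau_0$ there is a sequence of states of density $\rho_0$, with free energy density at most $f(W)+C_0\tau^2$, in which each Bragg line $k$ of weight $I$ is moved to $e^{-\tau}k$ and has weight $I+O(\tau)$.*

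(ii) *There are $c,C>0$ such that, for every tail $W_1$,*

$$\liminf_{h\to0}\frac{f(W)+h\sigma[\varphi_1]-f(W+hW_1)}{h^2}\ \ge\ c\,\Big(\big|\sigma[k\varphi_1']\big|-C|\varphi_1|_\omega\Big)_+^2 .\tag{19}$$

For a crystal, part (i) multiplies $\nu$ by $e^{3\tau}$ at a cost of order $\tau^2$. A gap for vacancies or interstitials would make the cost of order $|\tau|$.

## 5. Incommensurability of condensate crystals

We apply Eq. (19) to perturbations $\psi(R(k-k_*))$, where $\psi$ is smooth and supported in $(-1,1)$ and $k_*\ge1/R$. Throughout, $R$ runs over $1,2,4,\dots$. By Appendix B, the corresponding potential is bounded, for every $M$, by

$$\frac{C_M(1+k_*)^2}{R\,(1+r)\,(1+r/R)^{M}} .\tag{20}$$

Such a perturbation exerts a force of order $R$ on a nearby Bragg line. By Theorem 1, the free energy then has curvature at least of order $R^2$. If the line is locked by commensurability, however, the slope of the free energy hardly changes. A concave function can have both properties only on a small set.

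### 5.1. Cubic lattices

Take $\psi$ with $\psi(x)=x$ for $|x|\le1/2$. Given a countable set $\mathcal K=\{k^{(1)},k^{(2)},\dots\}\subset(0,\infty)$, define

$$\varphi(k)=\sum_i\varepsilon_i\sum_{R\ge1/k^{(i)}}\xi_{iR}\,R^{-2}\,\psi\big(R(k-k^{(i)})\big),\tag{21}$$

where the $\xi_{iR}$ are independent and uniform on $[-1,1]$. By Appendix B, for any $\varepsilon>0$ the numbers $\varepsilon_i>0$ can be chosen so that every realization is a tail with $|W|\le\varepsilon(1+r)^{-4}$.

**Theorem 2.** *For any $K$ satisfying Eq. (1) and any $\rho_0$ and $\theta$, with probability one no condensed equilibrium sequence for $K+W$ has a Bragg line in $\mathcal K$.*

A cubic crystal with $\nu$ atoms per cubic cell has its lines at $2\pi\sqrt n\,(\rho_0/\nu)^{1/3}$, with $n$ a positive integer. Let $\mathcal K$ consist of these numbers for all rational $\nu>0$. Then, *with probability one, no condensed equilibrium state is a commensurate cubic crystal, and in particular none is a perfect one.* Nothing is assumed about the crystal beyond the presence of one Bragg line.

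*Proof.* Fix $k_*=k^{(i)}$ and put $\psi_R=\psi(R(k-k_*))$. Let $t=\varepsilon_iR^{-2}\xi_{iR}$ be the coefficient of $\psi_R$. A concave function of one variable has a second-order Taylor expansion almost everywhere. So, with probability one, $f$ has such an expansion in each of these countably many coefficients.

Suppose that a condensed equilibrium sequence has a line of weight $I$ at $k_*$. Since $\psi(0)=0$ and $\psi'(0)=1$, dominated convergence gives

$$\sigma[\psi_R]\to0,\qquad R^{-1}\sigma[k\psi_R']\to k_*I\qquad(R\to\infty),$$

while $|\psi_R|_\omega$ stays bounded. By Eqs. (7) and (19), there is a rational $\delta>0$ such that, for every $\mu>0$, the event

$$E_R(\mu,\delta):\qquad|\partial_tf|\le\mu,\qquad-\partial_t^2f\ge\delta R^2\tag{22}$$

occurs for all large $R$.

Now fix all other coefficients. The derivative $\partial_tf$ is monotone, so the set where $|\partial_tf|\le\mu$ is an interval, over which $-\partial_t^2f$ has integral at most $2\mu$. Hence Eq. (22) holds on a set of $t$ of length at most $2\mu/\delta R^2$. The whole range of $t$ has length $2\varepsilon_iR^{-2}$, and so

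$$\mathbb P\big(E_R(\mu,\delta)\big)\le\frac{\mu}{\delta\varepsilon_i}.$$

By Fatou's lemma, the same bound holds for the probability that $E_R(\mu,\delta)$ occurs for all large $R$. Let $\mu\to0$, and take the countable union over $\delta$ and $i$. ∎

### 5.2. Arbitrary lattices

A general lattice can shear at fixed $\nu$, so that no single line is locked. What is locked is a function of several lines.

Each reflection gives a linear equation, with integer coefficients, for the Gram matrix of the basic reciprocal-lattice vectors. We say that distinct lines $k_1,\dots,k_m$ *index* the lattice if they determine this matrix as $\sum_ik_i^2\Lambda_i$ with rational matrices $\Lambda_i$. Six independent reflections always suffice, and two suffice for a hexagonal lattice. Then

$$\nu=(2\pi)^3\rho_0\,Q(k_1,\dots,k_m)^{-1/2},\qquad Q=\det\sum_ik_i^2\Lambda_i .\tag{23}$$

Commensurability thus means one of countably many equations $Q=Q_0$, with $Q$ a homogeneous polynomial and $Q_0\neq0$.

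To treat rapidly decaying tails we need a condition on the diffuse background. Fix an integer $n\ge0$. Let $e_2,\dots,e_L$ be the functions $q^l\ln^{l'}|q|$, $0\le l,l'\le n$, each restricted either to $q>0$ or to $q<0$. A line $k_i$ of weight $I_i$ is *regular of order $\gamma$* if, for some constants $\beta_l$, the measure

$$\sigma-I_i\delta_{k_i}-\sum_{l=2}^L\beta_l\,e_l(k-k_i)\,dk$$

has total variation $O(q^\gamma)$ on the interval $|k-k_i|<q$ as $q\to0$.

Any bounded background gives $\gamma=1$. The definition also allows the kink produced by one-phonon scattering at $\theta=0$ and the logarithm produced at $\theta>0$. It concerns a single state and requires no smooth dependence on the potential.

**Theorem 3.** *For every $p>3$, $\varepsilon>0$ and $n$ there is a random tail with $|W|\le\varepsilon(1+r)^{-p}$, whose law does not depend on $K$, $\rho_0$ or $\theta$, with the following property. Let $Q$ be a homogeneous polynomial of degree $d\ge1$ and let $Q_0\ne0$. For any $K$ satisfying Eq. (1) and any $\rho_0$ and $\theta$, with probability one no condensed equilibrium sequence for $K+W$ has distinct lines $k_1,\dots,k_m$ that are regular of some order $\gamma>p-3$ and obey $Q(k_1,\dots,k_m)=Q_0$.*

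*In particular, with probability one every condensate crystal indexed by such lines has irrational $\nu$.*

*Proof.* **Step 1: reading off the position of a line.** The distributions $e_0=-\delta'$, $e_1=\delta$, $e_2,\dots,e_L$ are linearly independent on $(-1,1)$. Choose $\psi_0,\dots,\psi_L\in C_c^\infty(-1,1)$ dual to them. For $a=(a_1,\dots,a_L)$ put

$$\Xi_l(y,a)=\sum_{l'=1}^La_{l'}\int\psi_l(x+y)\,e_{l'}(x)\,dx,\qquad l=0,\dots,L.\tag{24}$$

The map $\Xi$ is smooth and linear in $a$. At $y=0$, $a=a^0=(1,0,\dots,0)$, it equals $(0,1,0,\dots,0)$ and its Jacobian matrix is the identity.

By the inverse function theorem there are $\Delta\in(0,1)$ and smooth compactly supported functions $Y$ and $\chi$ on $\mathbb R^{L+1}$ with these properties:

- $\Xi$ is a diffeomorphism on the set $|y|<2\Delta$, $|a-a^0|<2\Delta$.
- On that set, $Y(\Xi(y,a))=y$ and $\chi(\Xi(y,a))=1$.
- $0\le\chi\le1$, and $\chi(w)=0$ for $|w|<1/2$.

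**Step 2: the random tail.** Use the grid points $k_{Rj}=j\Delta/R\ge1/R$, and set

$$\varphi(k)=\varepsilon'\sum_{R}\sum_j\sum_{l=0}^L\xi_{Rjl}\,R^{1-p}e^{-k_{Rj}}\,\psi_l\big(R(k-k_{Rj})\big).\tag{25}$$

The $\xi_{Rjl}$ are independent, with density proportional to $\exp[-1/(1-\xi^2)]$ on $(-1,1)$. The logarithmic derivative of this density has finite moments of all orders. By Appendix B, Eq. (25) defines a tail of the required size when $\varepsilon'$ is small.

By taking a countable union, we may fix the following data:

- a rational number $\gamma_1$ with $p-3<\gamma_1<\gamma$;
- disjoint compact intervals $J_i\subset(0,\infty)$ with rational endpoints, containing $k_i$ in their interiors;
- rational numbers $B_i$ with $|I_i/B_i-1|<\Delta/2$.

For a given $R$, let $t=(t_{jl})$ be the coefficients of those functions $\psi_l(R(k-k_{Rj}))$ for which $k_{Rj}\in\bigcup_iJ_i$. There are $O(R)$ of them, and each is $\xi_{Rjl}$ times a factor of at least $cR^{1-p}$.

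By Alexandrov's theorem, the concave function $f$ has a second-order Taylor expansion at almost every $t$ [13]. Write $w=\nabla_tf$ and $\mathcal H=-\nabla_t^2f\ge0$. The supports of the functions have bounded overlap, so Eq. (8) gives

$$\sum_{j,l}|w_{jl}|\le C.\tag{26}$$

This holds in a neighborhood of the range of $t$, uniformly in $R$ and in the other coefficients.

Let $w_j=(w_{j0},\dots,w_{jL})$. For each $\mathbf j=(j_1,\dots,j_m)$ with $k_{Rj_i}\in J_i$, define

$$
\begin{aligned}
z_{\mathbf j}(w)&=R\Big[Q\Big(k_{Rj_1}+\frac{Y(w_{j_1}/B_1)}R,\ \dots,\ k_{Rj_m}+\frac{Y(w_{j_m}/B_m)}R\Big)-Q_0\Big],\\
\chi_{\mathbf j}(w)&=\prod_i\chi(w_{j_i}/B_i).
\end{aligned}\tag{27}
$$

Each of these functions depends on $m(L+1)$ variables, and their first and second derivatives are bounded uniformly in $R$ and $\mathbf j$. By Eq. (26), at most $C$ of the indices $j$ have $|w_j|\ge\min_iB_i/2$. Hence $w$ lies in the support of at most $C$ of the functions $\chi_{\mathbf j}$.

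**Step 3: consequences of a locked crystal.** Suppose that a sequence of the excluded kind exists. Let $k_{Rj_i}$ be the grid point nearest to $k_i$, and put $y_i=R(k_i-k_{Rj_i})$, so that $|y_i|\le\Delta/2$.

By Eq. (7), $w_{jl}=\sigma[\psi_l(R(k-k_{Rj}))]$. Under the substitution $q=x/R$, each $e_l(q)\,dq$ with $l\ge2$ becomes a combination of the $e_{l'}(x)\,dx$, $l'\ge2$, with coefficients $O(R^{-1}\ln^nR)$. Regularity therefore gives

$$w_{j_i}=\Xi\big(y_i,a^{(i)}(R)\big)+O(R^{-\gamma}),\qquad a^{(i)}(R)\to I_ia^0 .$$

For large $R$ it follows that $\chi_{\mathbf j}=1$ and $Y(w_{j_i}/B_i)=y_i+O(R^{-\gamma})$. Since $Q(k_1,\dots,k_m)=Q_0$, we get $z_{\mathbf j}=O(R^{-\gamma})$.

Next let $h=\nabla z_{\mathbf j}(w)$ and $\varphi_1=\sum_{i,l}h_{j_il}\,\psi_l(R(k-k_{Rj_i}))$. Then $|\varphi_1|_\omega\le C$. Differentiating the identity $Y(\Xi(y,a))=y$ in $y$ at $a=(I_i/B_i)a^0$ shows that

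$$\frac{I_i}{B_i}\sum_l\partial_lY(w_{j_i}/B_i)\,\psi_l'(y_i)\to1 .$$

Also, the mass of $\sigma$ in $0<|k-k_i|<2/R$ tends to zero. With Euler's identity we obtain

$$R^{-1}\sigma[k\varphi_1']=\sum_ik_iI_i\sum_lh_{j_il}\,\psi_l'(y_i)+o(1)\ \to\ \sum_ik_i\,\partial_iQ=d\,Q_0\ne0 .$$

By Eq. (19), there is thus a rational $\delta>0$ such that the following event $E_R$ occurs for all large $R$: for some $\mathbf j$,

$$\chi_{\mathbf j}=1,\qquad|z_{\mathbf j}|\le R^{-\gamma_1},\qquad\nabla z_{\mathbf j}\cdot\mathcal H\,\nabla z_{\mathbf j}\ge\delta R^2 .\tag{28}$$

It remains to show that $\mathbb P(E_R)\to0$ for each fixed $\delta$.

**Step 4: the probability of $E_R$.** Fix all coefficients other than $t$, and suppose first that $f$ is smooth in $t$. Let $\Theta$ be a smooth nondecreasing function with $\Theta'=1$ on $[-R^{-\gamma_1},R^{-\gamma_1}]$ and $|\Theta|\le2R^{-\gamma_1}$. Consider the vector field

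$$v(t)=\sum_{\mathbf j}\chi_{\mathbf j}\,\Theta(z_{\mathbf j})\,\nabla z_{\mathbf j},$$

evaluated at $w=\nabla_tf$. Its $\ell^1$ norm is at most $CR^{-\gamma_1}$. Since $\partial w/\partial t=-\mathcal H$,

$$-\operatorname{div}v=\sum_{\mathbf j}\chi_{\mathbf j}\Theta'(z_{\mathbf j})\,\nabla z_{\mathbf j}\cdot\mathcal H\nabla z_{\mathbf j}+\sum_{\mathbf j}\Theta(z_{\mathbf j})\Big[\nabla\chi_{\mathbf j}\cdot\mathcal H\nabla z_{\mathbf j}+\chi_{\mathbf j}\operatorname{tr}(\mathcal H\nabla^2z_{\mathbf j})\Big].$$

The second sum has at most $C$ nonzero terms, and $\mathcal H\ge0$. Its modulus is therefore at most $CR^{-\gamma_1}\operatorname{tr}\mathcal H$. Note also that $\operatorname{tr}\mathcal H=-\operatorname{div}w$.

Let $\varrho(t)$ be the probability density of $t$, and put $Z=\max_{j,l}|\partial\ln\varrho/\partial t_{jl}|$. Integration by parts and Eq. (26) give

$$\mathbb E[-\operatorname{div}v]\le CR^{-\gamma_1}\,\mathbb EZ,\qquad\mathbb E\operatorname{tr}\mathcal H\le C\,\mathbb EZ .$$

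Bounding the maximum of $O(R)$ variables by their $\ell^M$ norm yields $\mathbb EZ\le C_MR^{p-1+1/M}$ for every $M\ge1$. Therefore

$$\mathbb E\sum_{\mathbf j}\chi_{\mathbf j}\Theta'(z_{\mathbf j})\,\nabla z_{\mathbf j}\cdot\mathcal H\nabla z_{\mathbf j}\le C_MR^{p-1-\gamma_1+1/M}.\tag{29}$$

If $f$ is not smooth, we apply this argument to its mollifications. They are concave and obey Eq. (26), and their gradients and Hessians converge almost everywhere to those of $f$ [13]. The integrand in Eq. (29) is nonnegative, so Fatou's lemma extends the inequality to $f$.

On $E_R$ that integrand is at least $\delta R^2$. Hence

$$\mathbb P(E_R)\le C_M\,\delta^{-1}R^{p-3-\gamma_1+1/M},$$

which tends to zero when $M$ is large. The event that $E_R$ occurs for all large $R$ thus has probability zero. ∎

For the van der Waals order $p=6$, Theorem 3 requires an expansion of the background on each side of the line through terms of order $q^2$, with a remainder $O(|q|^{\beta})$ for some $\beta>2$. For $p<4$ a bounded background is enough.

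## 6. Concluding remarks

We have shown that, for almost every potential in the families (21) and (25), the condensate crystals covered by Theorems 2 and 3 are not perfect. The conclusion is stronger than the presence of defects, because it also excludes equal concentrations of vacancies and interstitials. In Theorem 3 the same random tail serves for every $K$, so the exceptional potentials are negligible in the sense underlying prevalence [14].

This bears directly on Ref. [1]. A thermodynamics that fixes the number of atoms per cell cannot describe a typical condensate crystal exactly. That number has to be treated as an independent variable and found by minimizing the free energy, as in the phenomenological theory of Ref. [15].

The results have definite limits:

- We have not proved that condensate crystals exist for a given potential, nor that the exceptional set of potentials is empty.
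- The regularity of the background in Theorem 3 is a hypothesis. It is of the form suggested by phonon theory, but we have not derived it from the Hamiltonian. Theorems 1 and 2 do not need it.
- Strictly hard cores are not covered, because the dilation in Sec. 4 must be allowed in both directions.

The results are most restrictive at zero temperature. For $\theta>0$, thermal defects are expected to unlock $\nu$ even without a condensate. At $\theta=0$, an ordinary crystal is expected to keep an integer $\nu$ under all sufficiently weak tails of the kind used here, because its defects have a gap. Theorem 1 shows that a condensate removes this protection.

## Appendix A. Bounds on the energy

Divide each unit cube into subcubes of side $\ell$, with $\sqrt3\,\ell\le r_0$. By the Schwarz inequality, at least $(\ell^3N_q^2-N_q)/2$ pairs of atoms in the cube $q$ share a subcube. Hence the core energy $E_0=\sum_{i<j,\ r_{ij}\le r_0}K(r_{ij})$ obeys

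$$E_0\ge c\,\ell^{3-\alpha}\sum_qN_q^2-C_\ell N,$$

with $c$ independent of $\ell$. The rest of the potential energy is bounded in modulus by $C(1+\|W\|)\sum_qN_q^2$. As $\alpha>3$, a small $\ell$ gives the standard superstability bound (cf. Ref. [12])

$$H\ge T+\tfrac12E_0+\sum_qN_q^2-CN .\tag{A1}$$

The Gibbs variational principle for the ideal Bose gas at a negative chemical potential gives

$$\langle\tfrac12T+N\rangle-\theta S\ge-CV.\tag{A2}$$

For an upper bound on $f$, divide the cube into cells of volume $1/\rho_0$ and place one atom in a smooth orbital in the middle half of each. This state has energy at most $C(1+\|W\|)V$. Together with Eqs. (A1) and (A2), this proves that $f$ is finite, that Eq. (5) holds, and that $\theta S\le CV$.

## Appendix B. Decay of the tails

The potential with transform $\psi(R(k-k_*))$ is

$$\frac1{2\pi^2Rr}\,\operatorname{Im}\Big[e^{ik_*r}\int\psi(x)\Big(k_*+\frac xR\Big)e^{ixr/R}\,dx\Big].$$

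Integration by parts bounds it by $C_Mk_*(Rr)^{-1}(1+r/R)^{-M}$. It is also bounded by $Ck_*^2/R$, the order of the $L^1$ norm of its transform. These two estimates give Eq. (20). For $M>a>0$ we have the dyadic sum

$$\sum_RR^{-a}(1+r/R)^{-M}\le C(1+r)^{-a}.\tag{B1}$$

Consider one inner sum in Eq. (21). Equations (20) and (B1), with $a=3$, bound its potential by $C_i(1+r)^{-4}$. The series for the transform and its first derivative converge uniformly. The second derivatives of the terms are uniformly bounded and are supported in the essentially disjoint sets $1/2R\le|k-k^{(i)}|\le1/R$. The inner sum thus has compact support and a Lipschitz derivative. Choosing $\varepsilon_i$ to decrease fast enough gives Eq. (2) and the stated bound on $W$.

In Eq. (25) we have $\sum_je^{-k_{Rj}}(1+k_{Rj})^2\le CR$. Equations (20) and (B1), with $a=p-1$, then give $|W|\le C\varepsilon'(1+r)^{-p}$. For given $k$ and $R$ only a bounded number of terms are nonzero, so

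$$|\varphi|+|\varphi'|+|\varphi''|\le C\varepsilon'e^{-k}\sum_RR^{3-p}.$$

The sum converges because $p>3$, and Eq. (2) follows.
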